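\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Maximal inequalities without contractivity]{Maximal inequalities for stochastic convolutions driven by L\'evy-type processes without contractivity: the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal inequalities for stochastic convolutions of arbitrary $C_0$-semigroups with compensated Poisson random measures. On a Hilbert space, the bound $\|e^{tA}\|\le Me^{\alpha t}$ gives the inequalities with exponent $r$ if $M\sin(\pi/r)<1$. If $M\sin(\pi/r)>1$, the paths can be almost surely unbounded. On a Banach space of nontrivial martingale type, every $C_0$-semigroup satisfies the inequalities with some exponent $r>1$. We also show that the inequalities with exponent $r$ hold if and only if the semigroup is of contraction type for an equivalent $r$-smooth norm.
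\end{abstract}

\maketitle

\section{\bf Introduction}

Mild solutions of stochastic evolution equations with jump noise are built from stochastic convolutions. To construct a solution with c\`adl\`ag paths, or to stop it when it leaves a ball, one needs to bound the supremum of such a convolution in terms of its integrand. Bounds of this kind are well understood for contraction semigroups. The aim of this paper is to find out what remains of them when the semigroup is only strongly continuous.

We first fix the setting. Let $(E,|\cdot|_E)$ be a real separable Banach space of martingale type $r$, $1<r\le2$. Let $(e^{tA})_{t\ge0}$ be a $C_0$-semigroup on $E$. There are always $M\ge1$ and $\alpha\ge0$ such that
\begin{equation}\label{growth}
\|e^{tA}\|\le Me^{\alpha t},\qquad t\ge0.
\end{equation}
Let $N$ be a time homogeneous Poisson random measure with $\sigma$-finite intensity $\nu$ on a measurable space $Z$, relative to a filtration satisfying the usual conditions. Let $\tilde N$ be the compensated measure. We write $\mathcal M^r_T$ for the space of predictable $\xi:[0,T]\times\Omega\times Z\to E$ with $\E\int_0^T\int_Z|\xi|_E^r\,\nu(\d z)\,\d s<\infty$, and put
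\[
X_t=\int_0^t\int_Z e^{(t-s)A}\xi(s,z)\,\tilde N(\d s,\d z),\qquad t\in[0,T].
\]
We say that the \emph{maximal inequalities with exponent $r$} hold if, for all $N$, $T$ and $\xi\in\mathcal M_T^r$, the process $X$ has a c\`adl\`ag modification $\bar X$ and, with $C$ independent of $N$, $T$ and $\xi$,
\begin{enumerate}
\item[(i)] for $r\le p<\infty$,
\begin{equation}\label{MI1}
\E\sup_{t\le T}|\bar X_t|_E^p\le Ce^{\alpha pT}\,\E\Big(\int_0^T\!\!\int_Z|\xi|_E^r\,N(\d s,\d z)\Big)^{\frac pr};
\end{equation}
\item[(ii)] for $0<p\le r$,
\begin{equation}\label{MI2}
\E\sup_{t\le T}|\bar X_t|_E^p\le Ce^{\alpha pT}\,\E\Big(\int_0^T\!\!\int_Z|\xi|_E^r\,\nu(\d z)\,\d s\Big)^{\frac pr};
\end{equation}
\item[(iii)] for $r\le p<\infty$,
\begin{equation}\label{MI3}
\E\sup_{t\le T}|\bar X_t|_E^p\le Ce^{\alpha pT}\Big[\E\int_0^T\!\!\int_Z|\xi|_E^p\,\nu(\d z)\,\d s+\E\Big(\int_0^T\!\!\int_Z|\xi|_E^r\,\nu(\d z)\,\d s\Big)^{\frac pr}\Big].
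\end{equation}
\end{enumerate}
Zhu, Brze\'zniak and Liu \cite{ZBL} proved these inequalities when the norm is $r$-smooth and $M=1$. We remove the condition $M=1$ at the price of lowering the exponent. On Hilbert spaces we find the exact threshold. Put
\begin{equation}\label{rM}
r_M=\frac{\pi}{\pi-\arcsin(1/M)}\in(1,2].
\end{equation}
For $1<r\le2$ we have $r<r_M$ if and only if $M\sin(\pi/r)<1$. For example, $r_1=2$, $r_{\sqrt2}=4/3$ and $r_2=6/5$. Our results are the following.
\begin{enumerate}
\item[(A)] On a Hilbert space, \eqref{growth} implies the maximal inequalities with every exponent $r\in(1,r_M)$; see Theorem \ref{main}. For every $M>1$ there is a semigroup bounded by $M$ for which they fail with every exponent $r>r_M$, and $X$ can then be almost surely unbounded; see Theorem \ref{sharp}.
\item[(B)] On a Banach space of martingale type $r_0>1$, \eqref{growth} implies the maximal inequalities with an exponent $r>1$ depending only on $E$ and $M$. If the norm is $r_0$-smooth, one can let $r\to r_0$ as $M\to1$; see Theorem \ref{main}.
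\item[(C)] The maximal inequalities with exponent $r$ hold, for some $\alpha$, if and only if the semigroup is of contraction type for an equivalent $r$-smooth norm; see Theorem \ref{char}.
\end{enumerate}
We do not decide whether the maximal inequalities hold in the critical case $r=r_M$, $M>1$. There we prove a discrete estimate that is optimal up to a logarithm; see Remark \ref{critical}.

Earlier maximal inequalities were obtained in three ways. The first uses contractivity directly, through a time discretisation or It\^o's formula; see Kotelenez \cite{Kot}, van Neerven and Zhu \cite{NZ}, van Neerven and Veraar \cite{NV} and, for Poisson noise in Banach spaces, \cite{ZBH,ZBL}. The second dilates the semigroup to a group. It needs additional structure, such as positive contractivity on $L^q$ or a bounded $H^\infty$-calculus of angle less than $\pi/2$; see \cite{HS,VW,DMN}. The third is the factorization method \cite{DKZ}. It applies to all semigroups, but for Wiener noise and under a stronger integrability condition in time.

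The closest recent work is by Veraar and van Winden \cite{VvW}. They showed that the maximal inequality for Brownian noise, which corresponds to $r=2$, fails for some semigroups on Hilbert spaces. They also proved that a lower square function estimate is necessary but not sufficient for it, and that it holds for all semigroups if the integrand has a deterministic square integrable majorant. Their example answers in the negative a question from \cite[Section 2.1]{NV}: is every $C_0$-semigroup on a space of martingale type $2$ contractive for an equivalent $2$-smooth norm? We show that for bounded semigroups the answer is positive once $2$ is replaced by a suitable $r>1$. We know of no earlier inequality of the form \eqref{MI1} that assumes nothing about the semigroup beyond \eqref{growth}.

The main new step is Lemma \ref{key}. It says that the contributions of successive jumps to the convolution at a random time form, up to a lower order error, a basic sequence with basis constant $M$. This allows us to use the argument by which Gurari\u{\i} and Gurari\u{\i} \cite{GG} and James \cite{James} obtained upper $\ell^r$-estimates for bases of superreflexive spaces. In Hilbert spaces we obtain the exact exponent from the method of Helson and Szeg\H o \cite{HeSz}. The resulting estimate is turned into a smooth norm by a variant of Pisier's construction \cite{Pis}, and then \cite{ZBL} applies. For the partial sum projections of a Schauder basis, uniformly smooth renormings of this kind were found by Guirao and H\'ajek \cite{GH}.

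Section \ref{sec2} contains the estimates for discrete convolutions. The maximal inequalities and their characterization are proved in Section \ref{sec3}, and Section \ref{sec4} shows that $r_M$ cannot be increased. The estimate for basic sequences in Hilbert spaces is proved in Appendix \ref{app}.

\section{\bf Inequalities for discrete stochastic convolutions}\label{sec2}

In this section $S(t)=e^{tA}$ satisfies $\|S(t)\|\le M$ for all $t\ge0$, and $|\cdot|=|\cdot|_E$. The norm is called \emph{$r$-smooth} if, for some constant $D$,
\begin{equation}\label{smooth}
|x+y|^r+|x-y|^r\le2|x|^r+2D|y|^r,\qquad x,y\in E.
\end{equation}
A space has martingale type $r$ if and only if it has an equivalent $r$-smooth norm \cite{Pis}.

Let $\Omega_m=\{-1,1\}^m$ carry the uniform probability, and let $\e_1,\dots,\e_m$ be the coordinates. A sequence $(v_j)$ on $\Omega_m$ is \emph{predictable} if $v_j$ depends only on $\e_1,\dots,\e_{j-1}$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega_m;E)$ and $|c|_q$ for the $\ell^q$-norm of $c\in\R^n$. If $E$ has martingale type $r$ and $2\le p<\infty$, then by \cite{Pis} there is $B_p$ such that
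\begin{equation}\label{burk}
\Big\|\sum_j\e_jv_j\Big\|_p\le B_p\max_{\Omega_m}\Big(\sum_j|v_j|^r\Big)^{1/r}
\end{equation}
for all predictable $E$-valued $(v_j)$. If $E$ is a Hilbert space and $r=2$, one can take $B_p=B\sqrt p$ with an absolute constant $B$; see \cite{Pin}.

\begin{defn}
A \emph{scheme} of length $m\ge0$ consists of predictable sequences $(h_j)_{j\le m}$ in $E$ and $(s_j)_{j\le m}$ in $[0,\infty)$, and a function $\tau:\Omega_m\to[0,\infty)$, such that $s_1\le\dots\le s_m\le\tau$. Its \emph{output} is
\[
Y=\sum_{j=1}^m\e_jS(\tau-s_j)h_j.
\]
It is an \emph{$n$-scheme} if $|h_j|\le1$ for all $j$ and, at each point of $\Omega_m$, at most $n$ of the $h_j$ are nonzero. We denote by $\phi_q(n)$ the supremum of $\|Y\|_q$ over all $n$-schemes of all lengths.
\end{defn}

Clearly $\phi_q$ is nondecreasing and $\phi_q(n)\le Mn$. Given an $n$-scheme, define the predictable sequence $\kappa_j=\#\{l\le j:h_l\ne0\}$, with $\kappa_0=0$, and put
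\[
x_i=\sum_{j=1}^m1_{\{\kappa_j=i\}}\,\e_jS(\tau-s_j)h_j,\qquad 1\le i\le n.
\]
Thus $x_i$ is the contribution of the $i$-th nonzero jump. We have $|x_i|\le M$ and $Y=x_1+\dots+x_n$. A sum of $l$ distinct $x_i$ is the output of an $l$-scheme.

\begin{lem}\label{key}
Let $E$ have martingale type $r$, and let $1<q\le2\le p<\infty$. For every $n$-scheme, every $c\in\R^n$ and every $k\le n$,
\begin{equation}\label{keyineq}
\Big\|\sum_{i\le k}c_ix_i\Big\|_q\le M\Big\|\sum_{i\le n}c_ix_i\Big\|_q+L|c|_r,\qquad L=M(1+n^{2/p}B_p).
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma=\max\{j\le m:\kappa_j\le k\}$. Since $(\kappa_j)$ is predictable and nondecreasing, $\sigma$ is a stopping time. Hence $\Omega_m$ is a disjoint union of cylinders, each obtained by fixing $\e_1,\dots,\e_\sigma$. By Minkowski's inequality it suffices to prove \eqref{keyineq} for the uniform probability on one such cylinder $\Gamma$.

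Put $c_0=0$ and $S(t)=0$ for $t<0$. For $\omega\in\Gamma$ define
\[
a(t)=\sum_{j\le\sigma}c_{\kappa_j}\e_jS(t-s_j)h_j,\qquad
y(t,\omega)=\sum_{j>\sigma}c_{\kappa_j}\e_jS(t-s_j)h_j.
\]
The function $a$ does not depend on $\omega\in\Gamma$, and $|a(t)|\le M|c|_1$. On $\Gamma$ we have
\[
\sum_{i\le k}c_ix_i=a(\tau),\qquad v:=\sum_{i\le n}c_ix_i=a(\tau)+y(\tau,\cdot).
\]
For each fixed $t$, inequality \eqref{burk} gives $\|y(t,\cdot)\|_{L^p(\Gamma;E)}\le B_pM|c|_r$.

Let $\omega_1,\dots,\omega_n$ be independent and uniformly distributed on $\Gamma$. Put $\tau_l=\tau(\omega_l)$ and
\[
\Delta=\max_{l\ne l'}|y(\tau_{l'},\omega_l)|,
\]
with $\Delta=0$ if $n=1$. For $l\ne l'$ the time $\tau_{l'}$ is independent of $\omega_l$. Therefore $\E\Delta^p\le n^2(B_pM|c|_r)^p$.

If $l\ne l'$ and $\tau_l\le\tau_{l'}$, the semigroup property gives
\[
a(\tau_{l'})+y(\tau_{l'},\omega_l)=S(\tau_{l'}-\tau_l)v(\omega_l),
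\]
and hence $|a(\tau_{l'})|\le M|v(\omega_l)|+\Delta$. Arrange the $\tau_l$ in nondecreasing order and apply this to each pair of neighbours. For the earliest time use $|a|\le M|c|_1$. By Minkowski's inequality,
\[
\Big(\frac1n\sum_{l=1}^n|a(\tau_l)|^q\Big)^{1/q}\le M\Big(\frac1n\sum_{l=1}^n|v(\omega_l)|^q\Big)^{1/q}+\Delta+Mn^{-1/q}|c|_1.
\]
Now take $L^q$-norms with respect to $(\omega_1,\dots,\omega_n)$ and note that $n^{-1/q}|c|_1\le|c|_2\le|c|_r$.
\end{proof}

\begin{prop}\label{nstep}
The following estimates hold for all $n\ge2$.
\begin{enumerate}
\item If $E$ is a Hilbert space and $M>1$, then $\phi_2(n)\le C_M\,n^{1/r_M}\log n$.
\item If $E$ has martingale type $r\in(1,2]$, there are $\rho\in(1,r)$ and $C$, depending only on $E$, $r$ and $M$, such that $\phi_r(n)\le Cn^{1/\rho}$.
\item If the norm satisfies \eqref{smooth} and $1<\rho<r$, there is $M_0=M_0(r,\rho,D)>1$ such that $\phi_r(n)\le Cn^{1/\rho}$ whenever $M\le M_0$. Here $C$ depends only on $E$, $r$ and $\rho$.
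\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{key} with $q=r=2$ and $p=2+\log n$. Then $L\le C_M\sqrt{\log n}$. Put
\[
\delta=\frac1{\log n},\qquad \Lambda^2=\frac{(1+\delta^{-1})L^2}{M^2-1},
\]
so that $\Lambda\le C_M\log n$. Consider the vectors $f_i=(x_i,\Lambda e_i)$ in the Hilbert space $L^2(\Omega_m;E)\oplus\ell^2_n$, where $(e_i)$ is the unit vector basis. By \eqref{keyineq},
\[
\Big\|\sum_{i\le k}c_if_i\Big\|^2\le(1+\delta)M^2\Big\|\sum_{i\le n}c_ix_i\Big\|_2^2+\big((1+\delta^{-1})L^2+\Lambda^2\big)|c|_2^2\le(1+\delta)M^2\Big\|\sum_{i\le n}c_if_i\Big\|^2 .
\]
So Lemma \ref{GJ} applies with $\theta_n=\arcsin\big(1/(M\sqrt{1+\delta})\big)$. We have $\theta_n\ge\arcsin(1/(2M))$ and $\theta_n\ge\arcsin(1/M)-C_M/\log n$. Consequently
\[
\|Y\|_2^2\le\Big\|\sum_if_i\Big\|^2\le C_M\,n^{2-2\theta_n/\pi}(M^2+\Lambda^2)\le C_M\,n^{2/r_M}\log^2n.
\]

For (2) and (3) we use the following consequence of Lemma \ref{key}, with $q=r$. Given $\rho\in(1,r)$, choose $p$ with $2/p+1/r\le1/\rho$. Then, for $n$-schemes,
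\begin{equation}\label{err}
L|c|_r\le C_0n^{1/\rho},\qquad c\in\{-1,0,1\}^n.
\end{equation}

(2) The space $E$ is superreflexive, so it has an equivalent uniformly convex norm \cite{Enflo,Pis}. Passing to it changes $M$ by a factor depending only on $E$. The space $L^r(0,1;E)$ is then uniformly convex \cite{Day}. Hence there is $\gamma\in[3/2,2)$, independent of $m$, such that for $u,v\in L^r(\Omega_m;E)$,
\[
\|u\|_r,\|v\|_r\le\lambda\ \text{ and }\ \|u-v\|_r\ge\frac{\lambda}{4M}\quad\Longrightarrow\quad\|u+v\|_r\le\gamma\lambda.
\]
Choose $\rho\in(1,r)$ with $\gamma\le2^{1/\rho}$. For a $2n$-scheme put $u=x_1+\dots+x_n$ and $v=x_{n+1}+\dots+x_{2n}$. Let $\lambda=\phi_r(n)$ and $\eta=C_0(2n)^{1/\rho}$. Then $\|u\|_r,\|v\|_r\le\lambda$, and $\|u\|_r\le M\|u-v\|_r+\eta$ by \eqref{keyineq} and \eqref{err}.

If $\lambda\le4\eta$, then $\|u+v\|_r\le8\eta$. If $\|u\|_r\le\lambda/2$, then $\|u+v\|_r\le3\lambda/2$. In the remaining case $\|u-v\|_r\ge\lambda/(4M)$, so $\|u+v\|_r\le\gamma\lambda$. Thus
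\[
\phi_r(2n)\le\max\big\{2^{1/\rho}\phi_r(n),\,8C_0(2n)^{1/\rho}\big\}.
\]
The claim follows by induction along the powers of $2$ and monotonicity.

(3) Choose an integer $l\ge2$ with $l(2+2D)\le l^{r/\rho}$, and then $M_0>1$ with $(1-M_0^{-r})l^r\le1$. For an $ln$-scheme, let $v_1,\dots,v_l$ be the sums of the $x_i$ over consecutive blocks of length $n$, and let $u_i=v_1+\dots+v_i$. Put $\lambda=\phi_r(n)$ and $\eta=C_0(ln)^{1/\rho}$. By \eqref{keyineq} and \eqref{err}, $\|u_i\|_r\le M\|u_i-v_{i+1}\|_r+\eta$. By convexity of $t\mapsto t_+^r$ this gives
\[
\|u_i-v_{i+1}\|_r^r\ge M^{-r}\|u_i\|_r^r-r\eta\|u_i\|_r^{r-1}.
\]
Inequality \eqref{smooth} passes to $L^r(\Omega_m;E)$ by integration. Since $\|u_i\|_r\le l\lambda$, we obtain
\[
\|u_{i+1}\|_r^r\le\|u_i\|_r^r+(1-M^{-r})(l\lambda)^r+r\eta(l\lambda)^{r-1}+2D\lambda^r.
\]
If $rl^{r-1}\eta\le\lambda$, it follows that $\|u_l\|_r^r\le l(2+2D)\lambda^r\le l^{r/\rho}\lambda^r$. Otherwise $\|u_l\|_r\le l\lambda\le rl^r\eta$. Hence
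\[
\phi_r(ln)\le\max\big\{l^{1/\rho}\phi_r(n),\,rl^rC_0(ln)^{1/\rho}\big\},
\]
and we conclude as in (2).
\end{proof}

We next allow jumps of arbitrary sizes.

\begin{prop}\label{extrap}
Let $1<r<\rho\le q$, and suppose that $\phi_q(n)\le K_0n^{1/\rho}$ for all $n\ge1$. Then there is $K=K(r,\rho,q,K_0)$ such that every scheme satisfies
\begin{equation}\label{Dr}
\E|Y|^r\le K\,\E\sum_j|h_j|^r.
\end{equation}
\end{prop}

\begin{proof}
Put $V_j=(\sum_{l\le j}|h_l|^r)^{1/r}$ and $V=V_m$. The sequence $(V_j)$ is predictable.

\textbf{Step 1.} Suppose that $V\le1$ everywhere. For $k\ge0$, the vectors $2^kh_j1_{\{2^{-k-1}<|h_j|\le2^{-k}\}}$ form an $n$-scheme with $n\le2^{(k+1)r}$. Therefore
\[
\|Y\|_q\le K_0\sum_{k\ge0}2^{-k}2^{(k+1)r/\rho}=:K_1<\infty.
\]

\textbf{Step 2.} In general, for $i\in\mathbb Z$ let $Y_i$ be the output obtained from the vectors $h_j1_{\{2^i<V_j\le2^{i+1}\}}$, and let $p_i=\P(V>2^i)$. Then $Y_i=0$ outside $\{V>2^i\}$. This event is a disjoint union of cylinders, each obtained by fixing $\e_1,\dots,\e_{j-1}$, where $j$ is the first index with $V_j>2^i$. On each cylinder, $2^{-i-1}Y_i$ is the output of a scheme in the remaining signs to which Step 1 applies. Hence $\|Y_i\|_q\le K_12^{i+1}p_i^{1/q}$.

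On $\{V\le2^k\}$ we have $Y=\sum_{i<k}Y_i$. With $b=(r+q)/2$, the inequalities of Chebyshev and H\"older give
\[
\P(|Y|>2^k)\le p_k+\Big(2K_1\sum_{i<k}2^{i-k}p_i^{1/q}\Big)^q\le p_k+C\sum_{i<k}2^{(i-k)b}p_i.
\]
Multiply by $2^{kr}$ and sum over $k\in\mathbb Z$. Since $r<b$, we get $\E|Y|^r\le C\sum_i2^{ir}p_i\le C\,\E V^r$.
\end{proof}

\section{\bf Maximal inequalities for stochastic convolutions w.r.t.\ Poisson random measures}\label{sec3}

\subsection{Maximal $L^p$ estimates for arbitrary semigroups}

We use the contractive case in the following form.

\begin{thm}[{\cite[Theorem 3.1, Corollaries 3.2 and 3.3]{ZBL}}]\label{ZBL}
Let $E$ be a separable Banach space whose norm satisfies \eqref{smooth}, where $1<r\le2$, and let $\|e^{tA}\|\le e^{\alpha t}$ for all $t\ge0$. Then the maximal inequalities with exponent $r$ hold, with $C$ depending only on $p$, $r$ and $D$.
\end{thm}

The next lemma adapts Pisier's renorming argument \cite{Pis} to schemes.

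\begin{lem}\label{renorm}
Let $\|S(t)\|\le M$ for all $t\ge0$, and let \eqref{Dr} hold for all schemes, where $1<r\le2$. Then $E$ has a norm $|\cdot|_*$ with $|x|\le|x|_*\le2M|x|$ that satisfies \eqref{smooth} with $D=2^{r-1}K$ and for which every $S(t)$ is a contraction.
\end{lem}

\begin{proof}
Put $D=2^{r-1}K$ and
\[
\Phi(x)=\sup\Big\{\E|S(\tau)x+Y|^r-D\,\E\sum_j|h_j|^r\Big\},
\]
where the supremum is over all schemes. The scheme with $m=0$ and $\tau=0$ gives $\Phi(x)\ge|x|^r$. By \eqref{Dr}, $\Phi(x)\le2^{r-1}M^r|x|^r$. The function $\Phi$ is a supremum of convex functions, and rescaling the $h_j$ shows that $\Phi(\lambda x)=|\lambda|^r\Phi(x)$. Hence $|x|_*=\Phi(x)^{1/r}$ is a norm with the stated bounds.

Adding $t$ to $\tau$ and to all $s_j$ does not change $Y$, and it replaces $S(\tau)x$ by $S(\tau)S(t)x$. Therefore $\Phi(S(t)x)\le\Phi(x)$.

Finally, let $x,y\in E$ and take two schemes, with final times $\tau^\pm$ and outputs $Y^\pm$. By appending zero jumps at the final time we may assume that they have the same length. Form a new scheme that starts with $s_1=0$, $h_1=y$ and continues on $\{\e_1=\pm1\}$ with the scheme labelled $\pm$. On this event $S(\tau)x+Y=S(\tau^\pm)(x\pm y)+Y^\pm$. Taking suprema over the two schemes gives
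\[
\tfrac12\Phi(x+y)+\tfrac12\Phi(x-y)-D|y|^r\le\Phi(x).
\]
Since $|y|\le|y|_*$, this proves \eqref{smooth} for $|\cdot|_*$.
\end{proof}

\begin{thm}\label{main}
Let $(e^{tA})_{t\ge0}$ be a $C_0$-semigroup on $E$ satisfying \eqref{growth}. Assume one of the following.
\begin{enumerate}
\item $E$ is a Hilbert space and $1<r<r_M$.
\item $E$ has martingale type $r_0\in(1,2]$ and $1<r<\rho$, where $\rho\in(1,r_0)$ is a number depending only on $E$, $r_0$ and $M$.
\item The norm of $E$ is $r_0$-smooth with constant $D$, $1<r<r_0\le2$, and $M\le M_0$, where $M_0>1$ is a number depending only on $r$, $r_0$ and $D$.
\end{enumerate}
Then $E$ has an equivalent $r$-smooth norm in which $\|e^{tA}\|\le e^{\alpha t}$ for all $t\ge0$. Moreover, for every $\xi\in\mathcal M_T^r$ the process $X$ has a c\`adl\`ag modification satisfying \eqref{MI1}--\eqref{MI3}, with $C$ depending only on $p$, $r$, $M$ and $E$.
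\end{thm}

\begin{proof}
The semigroup $S(t)=e^{-\alpha t}e^{tA}$ is bounded by $M$. In each case Proposition \ref{nstep} gives $\phi_q(n)\le K_0n^{1/\rho}$ with $r<\rho\le q$:
\begin{itemize}
\item in case (1), increase $M$ slightly if $M=1$, and take $q=2$ and $\rho\in(r,r_M)$;
\item in case (2), take $q=r_0$ and the $\rho$ of Proposition \ref{nstep}(2);
\item in case (3), take $q=r_0$ and $\rho=(r+r_0)/2$.
\end{itemize}
Proposition \ref{extrap} yields \eqref{Dr}, and Lemma \ref{renorm} yields the norm. Apply Theorem \ref{ZBL} in this norm, and return to $|\cdot|_E$ using $|x|_E\le|x|_*\le2M|x|_E$.
\end{proof}

\subsection{A characterization}

For the converse results we realise schemes by Poisson noise. We call $N$ \emph{standard} if $Z=\R$ and $\nu$ is Lebesgue measure.

\begin{lem}\label{simul}
Let $N$ be standard, let $S(t)=e^{tA}$ be any $C_0$-semigroup, and let $0\le a<b$. Consider a scheme of length $m\ge1$ with $\max\tau<b-a$. There are integrands $\xi^R\in\mathcal M_b^r$, $R>0$, with c\`adl\`ag convolutions $X^R$, such that:
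\begin{enumerate}
\item $\xi^R$ vanishes for $s\notin(a,b]$ and is determined by the restriction of $N$ to $(a,b]\times\R$;
\item $\int_0^b\int_\R|\xi^R|^r\,N(\d s,\d z)$ is at most a random variable with the law of $\sum_j|h_j|^r$;
\item $\liminf_{R\to\infty}\P\big(\sup_{a<t<b}|X_t^R|>\lambda\big)\ge\P(|Y|>\lambda)$ for all $\lambda>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T_0=a$ and $s_0=0$. Recursively, let $U_j=T_{j-1}+s_j-s_{j-1}$. Let $T_j$ be the first time after $U_j$ at which $N$ has an atom with mark in $[-R,R]$, and let $\e_j$ be the sign of this mark. Here $s_j$ and $h_j$ are evaluated at the signs already constructed, so $U_j$ and $T_j$ are stopping times. By the strong Markov property, all the variables $\e_j$ and $T_j-U_j$ are independent. The $\e_j$ are symmetric, and the $T_j-U_j$ are exponential with mean $1/(2R)$. Define
\[
\xi^R(s,z)=1_{\{s\le b\}}1_{\{|z|\le R\}}\operatorname{sgn}(z)\sum_{j=1}^m1_{(U_j,T_j]}(s)\,h_j.
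\]
This function is predictable and satisfies (1) and (2). It is bounded, has support of finite measure and is odd in $z$. So the compensator does not contribute, and
\[
X^R_t=\sum_{j:\,T_j\le t\wedge b}\e_jS(t-T_j)h_j.
\]
Let $t^*=T_m+\tau-s_m$. Then
\[
t^*=a+\tau+\sum_{i\le m}(T_i-U_i),\qquad t^*-T_j=\tau-s_j+\sum_{j<i\le m}(T_i-U_i).
\]
Hence $\P(a<t^*<b)\to1$ as $R\to\infty$. By strong continuity, $X^R_{t^*}$ converges to $Y$ in distribution. This gives (3).
\end{proof}

\begin{thm}\label{char}
Let $(e^{tA})_{t\ge0}$ be a $C_0$-semigroup on a separable Banach space $E$ of martingale type $r\in(1,2]$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $\alpha\ge0$ there is an equivalent $r$-smooth norm in which $\|e^{tA}\|\le e^{\alpha t}$ for all $t\ge0$.
\item[(b)] For some $\alpha\ge0$ the maximal inequalities with exponent $r$ hold.
\item[(c)] For a standard $N$ there are $T>0$ and $C$ such that, for all $\xi\in\mathcal M_T^r$,
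\[
\E\sup_{t\in[0,T]\cap\Q}|X_t|_E^r\le C\,\E\int_0^T\!\!\int_\R|\xi(s,z)|_E^r\,\d z\,\d s.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{ZBL} shows that (a) implies (b), and (b) obviously implies (c).

Assume (c). For a predictable integrand, the expectation of $\iint|\xi|^r$ is the same with respect to $N$ and to $\d z\,\d s$. So Lemma \ref{simul} and Fatou's lemma show that \eqref{Dr} holds for $S(t)=e^{tA}$, with $K=C$, for all schemes with $\tau<T$.

Choose $\alpha\ge0$ and $M$ such that $\tilde S(t)=e^{-\alpha t}e^{tA}$ satisfies $\|\tilde S(t)\|\le Me^{-t}$. Consider an arbitrary scheme, and let $\tilde Y$ be its output for $\tilde S$. Put $d=T/2$. For $k\ge0$ let $\pi_k$ be the nearest point projection of $\R$ onto $[kd,(k+1)d]$. Let $Y_k$ be the output, for $S$, of the scheme with times $\pi_k(s_j)-kd$, final time $\pi_k(\tau)-kd$ and vectors
\[
1_{\{kd\le s_j<(k+1)d\}}\,e^{\alpha(s_j-kd)}h_j.
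\]
Its final time is less than $T$. Hence $\sum_k\E|Y_k|^r\le Ce^{\alpha dr}\,\E\sum_j|h_j|^r$. Moreover,
\[
\tilde Y=\sum_{k:\,kd\le\tau}e^{-\alpha(\pi_k(\tau)-kd)}\,\tilde S(\tau-\pi_k(\tau))\,Y_k .
\]
Thus $|\tilde Y|\le Me^d\sum_{kd\le\tau}e^{-(\tau-kd)}|Y_k|$, and H\"older's inequality gives $|\tilde Y|^r\le C'\sum_k|Y_k|^r$ with $C'=C'(M,d,r)$. So $\tilde S$ satisfies \eqref{Dr} for all schemes, and Lemma \ref{renorm} gives (a).
\end{proof}

\section{\bf Application to Schauder multipliers: sharpness of the exponent}\label{sec4}

The example below is a multiplier on Babenko's conditional basis \cite{Bab}. Such multipliers were used by Kalton and Le Merdy \cite{KL} for a similarity problem, and by Veraar and van Winden \cite{VvW} for Brownian noise. We choose the weight so that the basis constant is at most $M$, and construct the integrand explicitly.

\begin{thm}\label{sharp}
Let $M>1$ and let $N$ be standard. There is a $C_0$-semigroup on a separable Hilbert space $E$, with $\|e^{tA}\|\le M$ for all $t\ge0$, that has the following property. For every $T>0$ there is a predictable $\xi$ such that
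\[
\int_0^T\!\!\int_\R|\xi|_E^r\,N(\d s,\d z)\in L^\infty(\Omega)\ \text{ for all }r>r_M,\qquad\text{but}\qquad\sup_{t\in[0,T]\cap\Q}|X_t|_E=\infty\ \text{ a.s.}
\]
In particular, $\xi\in\mathcal M_T^r$ for all $r\in(r_M,2]$, and $X$ has no c\`adl\`ag modification.
\end{thm}

\begin{proof}
\textbf{Step 1: the semigroup.} Put $\theta=\arcsin(1/M)$ and $\gamma=1-2\theta/\pi\in(0,1)$. Then $1+\gamma=2/r_M$. The function $F(\zeta)=((1+\zeta)/(1-\zeta))^\gamma$ belongs to the Hardy space $H^1$ of the disc. For $\zeta=e^{iu}$, $0<|u|<\pi$, we have
\[
F=we^{\pm i(\pi/2-\theta)},\qquad w(u)=|\cot(u/2)|^\gamma .
\]
Hence $|w-F\sin\theta|=w\cos\theta$.

Let $E$ be the closed real linear span of the functions $e_j=\zeta^j$, $j\ge1$, in $L^2((-\pi,\pi),w\,\d u)$. Let $f$ be a combination of $e_1,\dots,e_k$ and $g$ a finite combination of $e_j$, $j>k$. Then $g\bar f$ is a polynomial in $\zeta$ vanishing at $0$, so $\int g\bar fF\,\d u=0$. Therefore
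\[
\Big|\int g\bar fw\,\d u\Big|=\Big|\int g\bar f\,(w-F\sin\theta)\,\d u\Big|\le\cos\theta\,|f|_E|g|_E,
\]
which gives $|f|_E\sin\theta\le|f+g|_E$. So the projections $P_k$ onto the first $k$ coordinates have norm at most $M$. For $t>0$ define
\[
S(t)=\sum_{k\ge1}\big(e^{-2^kt}-e^{-2^{k+1}t}\big)P_k .
\]
Then $\|S(t)\|\le M$ and $S(t)e_j=e^{-2^jt}e_j$. With $S(0)=I$ this is a $C_0$-semigroup.

\textbf{Step 2: norm estimates.} Let $f=\sum_{j=1}^nb_je_{k+j}$. If all $|b_j|\le1$, then by Parseval's identity
\begin{equation}\label{up}
|f|_E^2\le n^2\int_{|u|\le1/n}w\,\d u+2\pi n\sup_{|u|\ge1/n}w\le Cn^{1+\gamma}.
\end{equation}
If all $b_j\ge b>0$, then $|f(e^{iu})|\ge nb\cos1$ for $|u|\le1/n$. Hence
\begin{equation}\label{low}
|f|_E^2\ge cb^2n^{1+\gamma}.
\end{equation}
The constants $c,C>0$ depend only on $M$.

\textbf{Step 3: a scheme with large output.} Fix $k\ge0$ and $n\ge1$. For $1\le j\le n$ put
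\[
h_j=e_{k+j},\qquad s_1=0,\qquad s_{j+1}=s_j+2^{-k-j}1_{\{\e_j=-1\}},\qquad\tau=s_{n+1}<2^{-k}.
\]
Thus after each negative jump we wait long enough for it to decay. The output is $Y=\sum_jb_je_{k+j}$, where
\[
b_j=\e_j\prod_{i=j}^n\exp\big(-2^{j-i}1_{\{\e_i=-1\}}\big).
\]
By independence, $\E b_j\ge\frac12(1-e^{-1})e^{-1}$. So \eqref{low} gives $\E|Y|_E\ge|\E Y|_E\ge cn^{1/r_M}$, while \eqref{up} gives $|Y|_E\le Cn^{1/r_M}$ everywhere. Hence there are $c_1,c_2>0$, independent of $k$ and $n$, such that
\begin{equation}\label{big}
\P\big(|Y|_E>c_1n^{1/r_M}\big)\ge2c_2.
\end{equation}

\textbf{Step 4: the integrand.} Let $t_k=T-2^{1-k}$, for all $k\ge1$ with $t_k\ge0$. Take the scheme of Step 3 with $n=2^k$, and multiply its vectors by $k2^{-k/r_M}$. Apply Lemma \ref{simul} on $(t_k,t_{k+1}]$ with $R$ large. By \eqref{big} we obtain an integrand $\xi_k$ whose convolution $X^k$ satisfies
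\[
\P\Big(\sup_{t_k<t<t_{k+1}}|X_t^k|_E>c_1k\Big)\ge c_2.
\]
These events are independent, so almost surely infinitely many of them occur. Put $\xi=\sum_k\xi_k$. Since $|e_j|_E$ does not depend on $j$, for $r>r_M$ we have
\[
\int_0^T\!\!\int_\R|\xi|_E^r\,N(\d s,\d z)\le|e_1|_E^r\sum_kk^r2^{k(1-r/r_M)}<\infty.
\]
On $[0,T)$ the process $X$ has the c\`adl\`ag version $\sum_kX^k$, and $X_t=S(t-t_k)X_{t_k}+X_t^k$ for $t\in(t_k,t_{k+1})$. Hence $|X_t^k|_E\le(1+M)\sup_{s<T}|X_s|_E$ for these $t$. It follows that $X$ is almost surely unbounded on $[0,T)$, and by right continuity also on $[0,T)\cap\Q$.
\end{proof}

\begin{rem}\label{critical}
Since $r_M\to1$ as $M\to\infty$, no exponent $r>1$ works for all semigroups, even on a Hilbert space. Theorems \ref{main} and \ref{sharp} leave open only the case $r=r_M$, $M>1$. By Proposition \ref{nstep}(1) and Step 3 above, the supremum of $\phi_2(n)$ over all Hilbert space semigroups bounded by $M$ lies between $c_Mn^{1/r_M}$ and $C_Mn^{1/r_M}\log n$.
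\end{rem}

\appendix
\section{Basic sequences in Hilbert spaces}\label{app}

The following lemma is a Hilbert space form of the theorem in \cite{GG,James}, with an explicit exponent. By \eqref{low} this exponent is optimal. The proof uses the easy direction of the Helson--Szeg\H o argument \cite{HeSz}.

\begin{lem}\label{GJ}
Let $0<\theta\le\pi/2$. Let $f_1,\dots,f_n$ be vectors in a real Hilbert space such that
\[
\sin\theta\,\Big\|\sum_{j\le k}c_jf_j\Big\|\le\Big\|\sum_{j\le n}c_jf_j\Big\|,\qquad c\in\R^n,\ k\le n.
\]
Then
\[
\Big\|\sum_{j=1}^nf_j\Big\|^2\le\frac{8\pi^2}{\cos(\theta/2)-\cos\theta}\;n^{1-2\theta/\pi}\sum_{j=1}^n\|f_j\|^2.
\]
\end{lem}

\begin{proof}
We may assume $n\ge2$. Let $u$ be in the span of the $f_j$ with $j\le k$, and $v$ in the span of those with $j>k$. Minimising $\|u+\lambda v\|$ over $\lambda\in\R$ gives $\langle u,v\rangle\le\cos\theta\,\|u\|\|v\|$. We now complexify the space. Treating real and imaginary parts separately, we obtain for the complex spans
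\begin{equation}\label{angle}
\Re\langle u,v\rangle\le\tfrac12\cos\theta\,\big(\|u\|^2+\|v\|^2\big).
\end{equation}
Put $\hat f(t)=\sum_je^{ijt}f_j$ and $w(t)=\|\hat f(t)\|^2$. It suffices to bound $\max w$. Replacing $f_j$ by $e^{ijt_0}f_j$ changes neither \eqref{angle} nor the norms, so we may assume that $\max w=w(0)$. As $w$ is a trigonometric polynomial of degree less than $n$, Bernstein's inequality gives $w(t)\ge w(0)/2$ for $|t|\le1/(2n)$.

Let $b=1-1/n$, $\beta=\theta/\pi$ and $g(\zeta)=(1-b\zeta)^{-\beta}=\sum_{l\ge0}g_l\zeta^l$. The coefficients $g_l$ are real. For $k\in\mathbb Z$ define
\[
u_k=\sum_{j\le k}g_{k-j}f_j,\qquad v_k=\sum_{j>k}g_{j-k-1}f_j.
\]
With $\zeta=e^{it}$ we have $\sum_ku_k\zeta^k=g(\zeta)\hat f(t)$ and $\sum_kv_k\zeta^k=\overline{\zeta g(\zeta)}\,\hat f(t)$. Summing \eqref{angle} over the pairs $(u_k,v_k)$ and using Parseval's identity, we find
\[
\int_{-\pi}^{\pi}\big(\Re(\zeta g^2)-\cos\theta\,|g|^2\big)\,w\,\d t\le0.
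\]
Let $\chi=-\arg(1-b\zeta)\in(-\pi/2,\pi/2)$. Then
\[
\Re(\zeta g^2)=|g|^2\cos(t+2\beta\chi)\ge|g|^2\big(\cos(2\beta\chi)-|t|\big).
\]
Since $|1-b\zeta|\ge|t|/\pi$ and $2\beta\le1$, we have $|t||g|^2\le\pi$. Therefore
\begin{equation}\label{HSineq}
\int_{-\pi}^\pi\big(\cos(2\beta\chi)-\cos\theta\big)|g|^2w\,\d t\le\pi\int_{-\pi}^\pi w\,\d t=2\pi^2\sum_j\|f_j\|^2.
\end{equation}
The integrand on the left is nonnegative, because $|2\beta\chi|\le\theta$. For $|t|\le1/(2n)$ we have $|\tan\chi|\le|t|/(1-b)\le1$, so $|2\beta\chi|\le\theta/2$. For these $t$ also $|1-b\zeta|\le2/n$, so $|g|^2\ge n^{2\beta}/2$. Hence the left side of \eqref{HSineq} is at least $\frac14(\cos(\theta/2)-\cos\theta)\,n^{2\beta-1}w(0)$, which proves the lemma.
\end{proof}

\end{document}
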